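\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Mdol}{\mathcal M_{\mathrm{Dol}}(\mathcal X/S)}

\begin{document}
\title{Isomonodromic Deformation of Nilpotent Higgs Bundles}
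\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Sun and Zuo showed that a graded Higgs bundle leaves the nilpotent cone under any isomonodromic deformation with non-zero non-abelian Kodaira-Spencer class. They conjectured the same for all nilpotent Higgs bundles. We prove this on every $\C^*$-orbit of polystable nilpotent Higgs bundles outside finitely many circles, in any rank and any relative dimension. Off these circles, the directions in which the Higgs field stays nilpotent to first order are exactly the holomorphic ones. On the circles we prove a weaker form of the conjecture. We also show that the first order statement does fail on some circles, for every curve of genus at least two and every rank at least two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hitchin-Simpson correspondence in a family}
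On a projective manifold, semisimple local systems correspond to polystable Higgs bundles with vanishing Chern classes \cite{Cor,Don,Hit,Sim92}. Let $\mathcal X\to S$ be a smooth projective family with connected fibers over a germ $(S,0)$ of a complex manifold, and let $(E,\bar\p,\theta)$ be such a Higgs bundle of rank $n$ on $X_0$. If we keep its local system fixed and move the fiber, we obtain its \textbf{isomonodromic deformation}
$$\sigma:S\to\Mdol,\qquad s\mapsto(E,\bar\p_s,\theta_s).$$

This section need not be holomorphic. For families of curves, Hu, Sun and Zuo \cite[Theorem A]{HSZ} identified its anti-holomorphic derivative $\Phi^{0,1}_{KS}$ with the conjugate of the \textbf{non-abelian Kodaira-Spencer map}
$$T_0S\xrightarrow{\ \rho_{KS}\ }H^1(X_0,T_{X_0})\xrightarrow{\ \theta_*\ }\mathbb H^1(X_0,(\End E,\ad\theta)).$$
See also \cite{CTW}, and \cite{HSYZ} for higher relative dimension. We call
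$$\K:=\ker(\theta_*\circ\rho_{KS})\subset T_0S$$
the space of \textbf{holomorphic directions}.

\subsection{Holomorphicity and nilpotency}
Assume that $\theta$ is nilpotent. The Hitchin invariants
$$\chi(s):=(\tr\theta_s,\dots,\tr\theta_s^n),\qquad q(s):=\tr\theta_s^2$$
then vanish at $s=0$. Their derivatives $d\chi$ and $dq$ at $0$ are $\mathbb R$-linear maps on $T_0S$, which we identify with the real tangent space.

\begin{quest}
In which directions does $\sigma$ leave the nilpotent cone?
\end{quest}

Take a holomorphic disc through $0$ in $S$, with coordinate $t$ and $\p/\p t\notin\K$. For a \emph{graded} Higgs bundle on a curve, \cite[Theorem C]{HSZ} shows that $\theta_t$ is non-nilpotent for all small $t\neq0$. The proof shows that the linear term of $q(t)$ is a non-zero multiple of $\bar t$. Conjecture D of \cite{HSZ} predicts that ``graded'' can be replaced by ``nilpotent''. The linear term may then involve both $t$ and $\bar t$, so the conjecture has two readings:
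\begin{itemize}
\item the \textbf{weak form}: $\chi(t)$ is not $O(|t|^2)$;
\item the \textbf{strong form}: $\theta_t$ is non-nilpotent for every small $t\ne0$.
\end{itemize}

The closest other results are the following. For curves, $q$ is up to a constant the differential of the energy on Teichm\"uller space. The Levi form of the energy was studied by Toledo \cite{Tol}, To\v si\'c \cite{Tos} and Collier-Toulisse-Wentworth \cite[Theorem C]{CTW}, and the weak form can be deduced from their work. The Levi form does not control the coefficient of $t$, which matters for the strong form. That coefficient vanishes by symmetry for $k$-cyclic Higgs bundles with $k\ge3$; compare \cite[Theorem G]{CTW}. A general nilpotent Higgs bundle has no such symmetry. In the opposite direction, Hu, Shi and Zuo \cite[\S1.3]{HShZ} proved that nilpotency persists along irreducible subvarieties on which $\sigma$ is holomorphic, and they asked for a description of the nilpotent locus.

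\subsection{The $\C^*$-action and the first main result}
For $c\in\C^*$, let $\sigma_c,\chi_c,q_c$ be the above objects for $(E,\bar\p,c\theta)$. The space $\K$ does not depend on $c$.

\begin{thmx}[=Theorem~\ref{main}]\label{thmA}
Let $(E,\bar\p,\theta)$ be any nilpotent polystable Higgs bundle with vanishing Chern classes on $X_0$. There is a \textbf{finite} set $R\subset\mathbb R_{>0}$, empty if the Higgs bundle is graded, with the following properties.
\begin{enumerate}
\item[(i)] If $|c|\notin R$, then $\ker d\chi_c=\ker dq_c=\K$.
\item[(ii)] If $|c|\notin R$, then on every disc with $\p/\p t\notin\K$, the Higgs bundle $\sigma_c(t)$ is non-nilpotent for all small $t\neq0$.
\item[(iii)] For every $c\in\C^*$ we have $\K\subset\ker d\chi_c$. On every disc with $\p/\p t\notin\K$ we have $\p_{\bar t}q_c(0)\ne0$, and the nilpotent parameters near $0$ lie on a single smooth real arc.
\end{enumerate}
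\end{thmx}

Thus the weak form always holds, and the strong form holds on each $\C^*$-orbit outside finitely many circles. Theorem C of \cite{HSZ} is the case where the fibers are curves and the orbit is a point.

The main step is an estimate for curves. The Hessian of the energy at a nilpotent point is a positive multiple of $\operatorname{Re}(L-B)$, where $L$ is Hermitian and $B$ is complex bilinear (Definition~\ref{forms}).

\begin{thmx}[=Theorem~\ref{estimate}]\label{thmB}
Let $(E,\bar\p,\theta)$ be a nilpotent polystable Higgs bundle of degree zero on a compact Riemann surface $X$. There is a function $\varepsilon(r)$, tending to $0$ as $r\to\infty$, such that the forms attached to $(E,\bar\p,c\theta)$ satisfy
$$|B(\eta,\eta)|\le\varepsilon(|c|)\,L(\eta,\eta)\qquad\text{for all }[\eta]\in H^1(X,T_X).$$
\end{thmx}

So the Hessian is positive semi-definite with kernel $\ker\theta_*$ once $|c|$ is large. The limit of $(E,\bar\p,c\theta)$ as $c\to\infty$ is graded, but Theorem~\ref{thmB} does not follow by continuity. The limit may be strictly polystable, and it may have more holomorphic directions than $(E,\bar\p,\theta)$. We have to compare the rates at which $L$ and $B$ degenerate.

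\subsection{Exceptional circles and the second main result}
The set $R$ cannot be removed from Theorem~\ref{thmA}(i).

\begin{thmx}[=Theorem~\ref{sharp}]\label{thmC}
Let $X$ be a compact Riemann surface of genus at least two, let $S$ be the germ of Teichm\"uller space at $X$, and let $n\ge2$. There is a stable nilpotent $\mathrm{SL}(n,\C)$ Higgs bundle on $X$ with $\K=0$ and $\ker d\chi\ne0$.
\end{thmx}

Hence the first order statement behind \cite[Theorem C]{HSZ} is false for general nilpotent Higgs bundles. In rank two the examples are minimal surfaces in hyperbolic $3$-space that carry a Jacobi field. Such surfaces go back to Uhlenbeck \cite{Uhl} (see also \cite{Tau}); we give a short independent argument.

We do \emph{not} decide the strong form on the exceptional circles. Already in rank two, it would imply Anderson's conjecture that closed minimal surfaces in hyperbolic $3$-manifolds do not move in one-parameter families (Remark~\ref{anderson}).

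\section{Preliminaries}
Until Section~\ref{secmain}, $X$ is a compact Riemann surface with a K\"ahler form, and $(E,\bar\p,\theta)$ is a nilpotent polystable Higgs bundle of degree zero on $X$.

\subsection{Harmonic metric}
Let $h$ be a harmonic metric, with adjoint $\star$ and Chern connection $D_h=\p_h+\bar\p$. Let $\A^i$ be the space of $\End E$-valued $i$-forms. The operators
$$D'':=\bar\p+\theta,\qquad D':=\p_h+\theta^\star$$
act on $\A^\bullet$ by graded commutators, and $(\A^\bullet,D'')$ computes $\mathbb H^\bullet(X,(\End E,\ad\theta))$. For $\eta\in\A^{0,1}(T_X)$, the class $\theta_*[\eta]$ is represented by the contraction $\eta(\theta)$, a $(0,1)$-form. On $\A^1$ we use the product
$$\langle a\,dz+b\,d\bar z,\ a'dz+b'd\bar z\rangle=\int_X\tr(aa'^\star+bb'^\star)\,i\,dz\wedge d\bar z .$$
Hitchin's equation and the K\"ahler identities \cite[\S\S1--2]{Sim92} give
\begin{equation}\label{kahler}
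\begin{gathered}
D'D''+D''D'=0,\qquad (D'')^*=-i\Lambda D'\ \text{ on }\A^1,\\
\|D''u^\star\|=\|D'u\|=\|D''u\|\quad\text{for }u\in\A^0.
\end{gathered}
\end{equation}
Hence $\Delta:=(D'')^*D''$ commutes with $\star$ on $\A^0$, and
$$\beta(u,v):=\langle D''u,D''v^\star\rangle$$
is a \emph{symmetric} complex bilinear form with $|\beta(u,v)|\le\|D''u\|\,\|D''v\|$. If the Higgs bundle is stable, the kernel of $D''$ on $\A^0$ consists of the constant scalars.

\subsection{Standard tools}
We use the following facts.
\begin{itemize}
\item \textbf{Chern-Weil formula} \cite[Lemma 3.2]{Sim88}. If $\Pi$ is the orthogonal projector onto a $\theta$-invariant holomorphic subbundle $F$, then $\|D''\Pi\|^2=-2\pi\deg F$.
\item \textbf{Compactness} (\cite{Hit}, \cite[Lemmas 2.7, 2.8]{Sim92}). A sequence of solutions of the $\mathrm{SU}(n)$ Hitchin equations on $X$ with bounded characteristic polynomials has a subsequence that converges smoothly modulo gauge.
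\item \textbf{Kuranishi model} (\cite[\S5]{Hit}, \cite[\S4.2]{DK}). Let $z_0$ be a solution, possibly reducible. Every nearby solution is gauge equivalent to a nearby one in Coulomb gauge relative to $z_0$. These are the zeros of a real analytic Fredholm map of Sobolev spaces, so they form a real analytic subset of a finite dimensional analytic submanifold.
\item \textbf{Curve selection} \cite{Loj}. A point in the closure of a semianalytic set is the value at $t=0$ of a real analytic arc that lies in the set for small $t>0$.
\item \textbf{Analytic Fredholm theorem.} If an analytic one-parameter family of Fredholm operators is invertible for small $t>0$, then its inverse has at most a pole at $t=0$.
\end{itemize}

\subsection{First order deformation of the Hitchin invariants}
\begin{definition}\label{forms}
For $\eta\in\A^{0,1}(T_X)$, write the Hodge decomposition
$$\eta(\theta)=H_\eta+D''f_\eta,\qquad H_\eta\perp D''\A^0,\quad f_\eta\perp\ker D''.$$
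Put
$$L(\nu,\eta):=\langle H_\nu,H_\eta\rangle,\qquad B(\nu,\eta):=\beta(f_\nu,f_\eta),\qquad Q:=\operatorname{Re}(L-B).$$
\end{definition}
Here $f_\eta$ is trace-free, and $H_\eta=0$ if and only if $\theta_*[\eta]=0$. The three forms are additive over the stable summands of the Higgs bundle.

Consider complex structures that depend on a real parameter $s$, with $(1,0)$-forms spanned by $\omega_s=dz-s\,\eta(dz)+O(s^2)$. The harmonic metric of the fixed flat bundle can be chosen smoothly in the parameters, by the implicit function theorem on each irreducible summand. We write $d\chi(\eta)$ and $dq(\eta)$ for the derivatives at $s=0$. We pair quadratic and Beltrami differentials by $(a\,dz^2,\nu\,d\bar z\otimes\p_z)=\int_X a\nu\,i\,dz\wedge d\bar z$.

The first assertion below is a form of the computation in \cite[\S4.1]{HSZ}. The term $L$ in \eqref{hess} is the Levi form of \cite{Tol,Tos,CTW}.

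\begin{lemma}\label{firstvar}
The derivative of $\tr\theta_s^k$ at $s=0$ is $k\tr(\theta^{k-1}\dot\theta)$, where $\dot\theta=(H_\eta^{0,1})^\star-\p_hf_\eta$. Moreover
\begin{equation}\label{hess}
\tfrac12\,(dq(\eta),\nu)=L(\nu,\eta)-B(\nu,\eta).
\end{equation}
\end{lemma}
\begin{proof}
Put $\alpha=\eta(\theta)$ and $\psi=\theta+\theta^\star$. We keep $h$ fixed and move the flat connection $D_h+\psi$ by gauge transformations $1+su+O(s^2)$ with $u$ Hermitian. Then $\psi$ has derivative $-D_hu$, and $D_h$ has derivative $-[\psi,u]$. Write $\theta_s=A_s\omega_s$ for the $(1,0)$-part of $\psi_s$. We get $\dot\theta:=\dot A\,dz=\alpha^\star-\p_hu$, and the $1$-form $\theta_s$ has derivative $\dot\theta-\alpha$. Differentiating the harmonicity equation $D_h\theta=0$ gives
$$\bar\p\alpha^\star-\p_h\alpha-\bar\p\p_hu-[\theta,[\theta^\star,u]]=0,$$
that is, $D'D''u=\p_h\alpha-\bar\p\alpha^\star$. By \eqref{kahler} this says $\Delta u=\Delta(f_\eta+f_\eta^\star)$. Hence $\p_hu=\p_h(f_\eta+f_\eta^\star)$, and
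$$\dot\theta=(\alpha-\bar\p f_\eta)^\star-\p_hf_\eta .$$
Since $\tr A_0^k=0$, the first assertion follows. For $k=2$ it gives
$$\tfrac12(dq(\eta),\nu)=\langle\nu(\theta),H_\eta\rangle-\langle\nu(\theta),D''f_\eta^\star\rangle,$$
which is \eqref{hess}.
\end{proof}

\begin{lemma}\label{kernel}
If $\theta_*[\eta]=0$, then $d\chi(\eta)=0$. The forms $L,B,Q$ descend to
$$U:=H^1(X,T_X)/\ker\theta_*,$$
and $L$ is positive definite on $U$. We have $dq(\eta)=0$ if and only if the image of $\eta$ in $U$ lies in the kernel of $Q$.
\end{lemma}
\begin{proof}
Suppose $H_\eta=0$ and put $f=f_\eta$. Then $[\theta,f]=0$ and $\dot\theta=-\p_hf$. Write $\theta=A\,dz$. We have $\tr(A^{k-1}f)=0$, because $f$ is trace-free and $A^{k-1}f$ is nilpotent for $k\geq2$. Outside a finite set the Jordan type of $A$ is constant, so there are local holomorphic frames in which $A$ is constant. If $\p_h=\p+\Gamma dz$ in such a frame, then
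$$\tr(A^{k-1}\p_hf)=\p\tr(A^{k-1}f)+\tr(\Gamma[f,A^{k-1}])\,dz=0 .$$
So $d\chi(\eta)=0$. Now \eqref{hess} gives $B(\cdot,\eta)=0$, and the forms descend by symmetry. The last assertion holds because \eqref{hess} is complex linear in $\nu$.
\end{proof}

\subsection{Rescaling the Higgs field}\label{rescale}
For $r>0$, let $h_r$ be a harmonic metric of $(E,\bar\p,r\theta)$. It is also harmonic for $c\theta$ when $|c|=r$. We keep $D''=\bar\p+\theta$ \emph{fixed} and put the dependence on $r$ into the norm:
$$\|a\|_r^2:=\|a^{0,1}\|_{h_r}^2+r^2\|a^{1,0}\|_{h_r}^2,\qquad a\in\A^1 .$$
Define $f_\eta(r),H_\eta(r),\beta_r,L_r,B_r,Q_r$ by the formulas above, using $\langle\,,\rangle_r$ and the adjoint for $h_r$. Multiplication of $(1,0)$-parts by $c$ carries $\|\cdot\|_r$ to the usual norm and $D''$ to $\bar\p+c\theta$. Therefore the three forms attached to $(E,\bar\p,c\theta)$ are
\begin{equation}\label{scaling}
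|c|^2L_r,\qquad c^2B_r,\qquad Q_r(c\,\cdot\,,c\,\cdot\,),\qquad\text{where }r=|c|.
\end{equation}

\section{The harmonic metric along a $\C^*$-orbit}\label{secorbit}
In this section $(E,\bar\p,\theta)$ is \emph{stable}. A twist by a line bundle of degree zero does not change $L_r$ or $B_r$, so we assume that $\det E$ is trivial and $\det h_r=1$. We work in Sobolev spaces of a fixed large order, so that sections are of class $C^3$ and series converge in $C^3$.

Since $\Delta$ is invertible on trace-free endomorphisms, $h_r$ and $f_\eta(r)$ are real analytic in $r\in(0,\infty)$. The endomorphism
$$\Xi_r:=\tfrac12h_r^{-1}\,r\p_rh_r$$
is trace-free and $h_r$-Hermitian. Differentiating $F(D_{h_r})+r^2[\theta,\theta^\star]=0$ gives
$$\bar\p\p_{h_r}\Xi_r+r^2[\theta,[\theta^\star,\Xi_r]]+r^2[\theta,\theta^\star]=0.$$
By \eqref{kahler} this means
\begin{equation}\label{xi}
\langle\theta-D''\Xi_r,\ D''v\rangle_r=0\qquad\text{for all }v\in\A^0 .
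\end{equation}

We now describe $h_r$ as $r\to\infty$. For earlier results near a stable fixed point see \cite{CW}, and for nilpotent Higgs bundles of rank two see \cite{Moc}. We assume nothing about the limit.

\subsection{Puiseux expansion}
A \textbf{Puiseux series} at $\infty$ is a series $\sum_{e\le e_0}r^ea_e$, with $e\in\frac1N\mathbb Z$ for some $N$, that converges for large $r$. It is \textbf{regular} if no positive exponent occurs. At $0$ we use the same terms with $1/r$ in place of $r$.

\begin{lemma}\label{puiseux}
At each of the ends $0$ and $\infty$ there is a Puiseux series $G(r)$ of automorphisms of $E$, of determinant one, such that $h_r=G(r)^*h_1$ and
$$z(r):=G(r)\circ(\bar\p+r\theta)\circ G(r)^{-1}$$
is regular. Moreover $h_r$, $\Xi_r$, $f_\eta(r)$, $L_r$ and $B_r$ are Puiseux series.
\end{lemma}
\begin{proof}
At $0$ put $\epsilon=r$ and $\delta_\epsilon=\mathrm{id}$. At $\infty$ put $\epsilon=1/r$, split the filtration by the subbundles $\ker\theta^j$ smoothly, and let $\delta_\epsilon$ act by $\epsilon^{-j}$ on the $j$-th piece. In both cases $x_\epsilon:=\delta_\epsilon(\bar\p+r\theta)\delta_\epsilon^{-1}$ is polynomial in $\epsilon$.

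Transport $(\bar\p,r\theta)$ by an isometry $(E,h_r)\to(E,h_1)$ of determinant one. This gives solutions of Hitchin's equations with nilpotent Higgs field. By compactness they converge modulo gauge, along some sequence $\epsilon\to0$, to a solution $z_0$. Let $Z$ be the Kuranishi model at $z_0$. We identify a solution with its operator $D''$.

The Higgs morphisms from $x_\epsilon$ to $z\in Z$ form the kernel of $T:g\mapsto z\circ g-g\circ x_\epsilon$. The elliptic operator $T^*T$ is real analytic in $(\epsilon,z)$. Near $(0,z_0)$, Lyapunov-Schmidt reduction therefore identifies its kernel, analytically in the parameters, with the kernel of a finite square matrix $M(\epsilon,z)$. The point $(0,z_0)$ lies in the closure of
$$\{(\epsilon,z):\ \epsilon>0,\ z\in Z,\ \det M(\epsilon,z)=0\}.$$
Curve selection gives an analytic arc $(\epsilon(t),z(t))$ in this set, and we may assume $\epsilon=t^N$. Along the arc $\det M\equiv0$, so $M$ has a non-zero analytic kernel vector. This gives morphisms $g(t):x_{\epsilon(t)}\to z(t)$, analytic in $t$ and non-zero for small $t>0$. Their source is stable, and their target is polystable of the same rank and degree. So they are isomorphisms.

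The determinant of $g\delta_\epsilon$ is holomorphic on $X$, hence constant on $X$. Dividing $g\delta_\epsilon$ by an $n$-th root of it gives $G$, and $G^*h_1=h_r$ by uniqueness of the harmonic metric. By Cramer's rule $G^{-1}$ is a Puiseux series, and hence so are $h_r^{\pm1}$ and $\Xi_r$.

Finally, $Gf_\eta G^{-1}$ solves the Laplace equation of $z(t)$ with a Puiseux series as right hand side. This Laplacian is analytic in $t$, and it is invertible on trace-free endomorphisms for $t>0$. By the analytic Fredholm theorem $f_\eta$ is a Puiseux series. The same follows for $L_r$ and $B_r$.
\end{proof}

For the rest of this section $r\to\infty$.

\subsection{A uniform bound}
The small eigenvalues of $\Delta$ may tend to zero. We get around this by testing against spectral projectors, an idea adapted from \cite{UY,Sim88}.

\begin{lemma}\label{bound}
We have $\sup_X|\Xi_r|_{h_r}=O(1)$ and $\sup_X|f_\eta(r)|_{h_r}=O(r^{-1})$.
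\end{lemma}
\begin{proof}
Let $u$ be one of $\Xi_r$, $r(f_\eta+f_\eta^\star)$ and $ir(f_\eta-f_\eta^\star)$. It is a trace-free $h_r$-Hermitian Puiseux series. We claim that there is a constant $C$ such that, for large $r$ and every $h_r$-orthogonal projector $\Pi\in\A^0$,
\begin{equation}\label{test}
\|D''u\|_r\le C,\qquad |\langle D''u,D''\Pi\rangle_r|\le C\|D''\Pi\|_r^2 .
\end{equation}
Indeed, $\|\theta\|_r$ is bounded because $z(r)$ is regular. The forms $D''\Xi_r$ and $rD''f_\eta$ are the orthogonal projections of $\theta$ and $r\eta(\theta)$ to $D''\A^0$. With \eqref{kahler}, this gives the first bound. For the second, note that $D''\Pi$ is off-diagonal with respect to $\Pi$, and that the off-diagonal part of $\theta$ has the same pointwise norm as $[\theta,\Pi]$. Hence
$$|\langle\theta,D''\Pi\rangle_r|\le r^2\|[\theta,\Pi]\|^2_{h_r},\qquad
|\langle r\eta(\theta),D''\Pi\rangle_r|\le\sup|\eta|\cdot r\|[\theta,\Pi]\|_{h_r}\|\bar\p\Pi\|_{h_r}.$$
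Also $\langle D''f_\eta^\star,D''\Pi\rangle_r$ is the conjugate of $\langle D''f_\eta,D''\Pi\rangle_r$. This proves \eqref{test}.

Suppose that $u$ is unbounded. Then $GuG^{-1}=r^e(u_0+o(1))$, with $e>0$ and $u_0\ne0$ trace-free and $h_1$-Hermitian. By the first bound in \eqref{test}, $u_0$ is an endomorphism of the limit Higgs bundle $z_0$. Its eigenvalues are therefore constant on $X$, and they are not all equal. So for large $r$ the eigenvalues of $u$ form an upper and a lower group, separated at every point by at least $\kappa r^e$, with $\kappa>0$ fixed.

Let $\Pi$ be the spectral projector of the upper group. Apply $D''$ to $[u,\Pi]=0$, and use at each point an orthonormal eigenbasis of $u$ with eigenvalues $\lambda_i$. For $i,j$ in different groups we find $(D''u)_{ij}=|\lambda_i-\lambda_j|\,(D''\Pi)_{ij}$. Thus
$$\langle D''u,D''\Pi\rangle_r\ge\kappa r^e\|D''\Pi\|_r^2 .$$
By \eqref{test}, $D''\Pi=0$ for large $r$. This contradicts stability.
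\end{proof}

\subsection{The weight filtration}
\begin{lemma}\label{grading}
There is a semisimple $Y\in\A^0$ with constant rational eigenvalues such that $G(r)=p(r)\,r^Y$, where $p$ and $p^{-1}$ are regular.
\end{lemma}
\begin{proof}
Write $G=\sum r^eG_e$. By the bound on $\Xi_r$, the metrics $h_{\lambda r}$ and $h_r$ are uniformly comparable for each fixed $\lambda>0$. So $G(\lambda r)G(r)^{-1}$ is bounded, and hence regular. Each of its coefficients is a finite combination of powers of $\lambda$. Its constant term $P(\lambda)=\sum\lambda^eP_e$ satisfies $P(1)=1$ and $P(\lambda\lambda')=P(\lambda)P(\lambda')$. So the $P_e$ are complementary projectors.

Take the coefficient of $\lambda^0$ in the identity of series
$$P(\lambda)^{-1}G(\lambda r)G(r)^{-1}=1+O(r^{-1/N}).$$
With $G^0:=\sum P_eG_e$ we get $P(r)G^0G(r)^{-1}=1+O(r^{-1/N})$. Hence $G^0$ is invertible, and $Y:=(G^0)^{-1}(\sum eP_e)G^0$ has the required property.
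\end{proof}

Let $E=\bigoplus E_a$ be the decomposition into eigenbundles of $Y$. If a $0$-form or a $(0,1)$-form is an eigenvector of $\ad Y$ with eigenvalue $j$, we say that it has \textbf{weight} $j$. A $(1,0)$-form with eigenvalue $j$ is given weight $j+1$. Let $W_j\A^i$ and $W_{<0}\A^i$ be the sums of the weight spaces of weights $\le j$ and $<0$.

The operator $r^Y(\bar\p+r\theta)r^{-Y}=p^{-1}z(r)p$ is regular, and it is obtained from $D''$ by multiplying the weight $j$ component by $r^j$. Hence $D''$ has no component of positive weight. Let $D_0''$ be its component of weight zero. In particular
\begin{equation}\label{weights}
D''(W_j\A^0)\subset W_j\A^1,\qquad\eta(\theta)\in W_{-1}\A^1 .
\end{equation}

Block Gram-Schmidt gives a regular series $\hat\gamma$, with values in $1+W_{<0}\A^0$, such that $d_r:=(p\hat\gamma)^*h_1$ is block diagonal. The metrics $d_r$ converge to a metric $d_{\lim}$. Put $\gamma:=r^{-Y}\hat\gamma\,r^Y$. This is a Puiseux series with values in $1+W_{<0}\A^0$, and
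$$m_r:=\gamma^*h_r=\bigoplus_a r^{2a}\,d_r|_{E_a}.$$
Define $(\,,)_r$ like $\langle\,,\rangle_r$, with $m_r$ in place of $h_r$. Different weights are orthogonal for it, and
$$\langle a,a'\rangle_r=(\gamma^{-1}a\gamma,\gamma^{-1}a'\gamma)_r.$$

For a Puiseux series $a=\sum r^ea_e$ in $\A^0$ or $\A^1$, let $a_{e,j}$ be the weight $j$ component of $a_e$. Put
$$\deg a:=\max\{e+j:\ a_{e,j}\ne0\},\qquad\deg0:=-\infty .$$
Only finitely many weights occur. So if $\deg a\le d$ and $\deg a'\le d'$, then
\begin{equation}\label{lead}
(a,a')_r=r^{d+d'}\Big(\sum_j\langle a_{d-j,j},\,a'_{d'-j,j}\rangle_{\lim}+o(1)\Big),
\end{equation}
where $\langle\,,\rangle_{\lim}$ is the $L^2$ product of $d_{\lim}$. Conjugation by a \emph{regular} series in $1+W_{<0}\A^0$ changes $a$ only by terms of smaller degree.

Finally, write
$$D''_y:=\gamma^{-1}\circ D''\circ\gamma=D_0''+y,$$
where $y$ is a Puiseux series in $W_{<0}\A^1$.

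\begin{proposition}\label{regular}
The series $\gamma$ and $y$ are regular.
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{crit}
(D''_y\zeta,\,y)_r=0\qquad\text{for all }\zeta\in W_{<0}\A^0 .
\end{equation}
For this step, fix $r$ and multiply the $(1,0)$-parts of $D_0''$ and $y$ by $r$. Then $m_r$ is harmonic for $D''_y$, and $(\,,)_r$ becomes the usual product. The partner of $D_y''$ is $D'_y=D'_0+y'$, where $D'_0$ is the partner of $D''_0$ and $y'=(y^{1,0})^\star-(y^{0,1})^\star$. Hitchin's equation reads
$$(D_0'D_0''+D_0''D_0')+D_0''y'+D'_yy=0 .$$
The first term commutes with $Y$, and the second involves only positive eigenvalues of $\ad Y$. So $(D''_y)^*y=-i\Lambda D'_yy$ has no component of negative weight. This is \eqref{crit}.

Now factor $\gamma=\gamma_1\gamma_2$ in $1+W_{<0}\A^0$, so that $\gamma_1-1$ has only positive exponents and $\gamma_2$ is regular. This is done by descending induction on the weight. Indeed, the weight $j$ part of the equation prescribes the sum of the weight $j$ parts of $\gamma_1$ and $\gamma_2$ in terms of parts already found.

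Put $b:=\gamma_1^{-1}(D''\gamma_1)$ and $b':=r\p_rb$. Both have only positive exponents. Write $\tilde a=\gamma_2^{-1}a\gamma_2$ for any $a$. Then
$$y=y_2+\tilde b,\qquad\text{where }y_2:=\gamma_2^{-1}\circ D''\circ\gamma_2-D_0''\text{ is regular}.$$
Differentiating $D''+b=\gamma_1^{-1}\circ D''\circ\gamma_1$ gives $b'=D''\zeta+[b,\zeta]$, where $\zeta=\gamma_1^{-1}r\p_r\gamma_1\in W_{<0}\A^0$. Hence $\tilde b'=D''_y\tilde\zeta$, and \eqref{crit} gives
$$(\tilde b',y_2)_r+(\tilde b',\tilde b)_r=0 .$$

Suppose $b\neq0$, and let $d=\deg b$. Since all exponents of $b$ are positive, all weights that occur in $\tilde b'$ are less than $d$. The part of $y_2$ with such weights has degree less than $d$, because $y_2$ is regular. So the first term is $o(r^{2d})$. By \eqref{lead} the second term is
$$r^{2d}\Big(\sum_{e>0}e\,\|b_{e,d-e}\|_{\lim}^2+o(1)\Big),$$
and the sum is positive. This contradiction shows $b=0$. Then $\gamma_1$ is a unipotent automorphism of a stable Higgs bundle, so $\gamma_1=1$. Thus $\gamma=\gamma_2$ and $y=y_2$.
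\end{proof}

\begin{corollary}\label{functional}
Formula \eqref{lead} also holds for $\langle\,,\rangle_r$. Moreover, the linear functionals $\ell_r(w):=(\gamma^{-1}w\gamma,\,y)_r$ on $\A^1$ have the following properties.
\begin{enumerate}
\item[(a)] $\ell_r(w)=O(r^{2j})$ for each fixed $w\in W_j\A^1$.
\item[(b)] $\langle a,D''u^\star\rangle_r=\ell_r([a,u])$ for $a\in W_{<0}\A^1$ and $u\in W_{<0}\A^0$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first claim holds because $\gamma$ is regular. In (a), only the part of $y$ with weights $\le j$ contributes. This part and $\gamma^{-1}w\gamma$ both have degree $\le j$.

For (b), put $\hat a=\gamma^{-1}a\gamma$ and $\hat u=\gamma^{-1}u\gamma$. The left side is $(\hat a,\,D_0''\hat u^\star+[y,\hat u^\star])_r$, with the adjoint now taken for $m_r$. The form $D_0''\hat u^\star$ has positive weights, so it is orthogonal to $\hat a$. What remains is $(\hat a,[y,\hat u^\star])_r=([\hat a,\hat u],y)_r$.
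\end{proof}

\section{Isomonodromic deformation of a nilpotent Higgs bundle}

\subsection{The Hessian for a large Higgs field}
By \eqref{scaling}, Theorem~\ref{thmB} is the following statement.

\begin{theorem}\label{estimate}
Let $(E,\bar\p,\theta)$ be nilpotent and polystable of degree zero on $X$. Then $|B_r(\eta,\eta)|\le\varepsilon(r)L_r(\eta,\eta)$ for all $\eta$, where $\varepsilon(r)\to0$ as $r\to\infty$.
\end{theorem}
\begin{proof}
The forms are additive over stable summands, so we may work in the setting of Section~\ref{secorbit}. Expand $f_\eta(r)=\sum r^ef_{\eta,e}$ and put
$$u_\eta:=f_{\eta,0},\qquad v_\eta:=f_\eta-u_\eta,\qquad a_\eta:=\eta(\theta)-D''u_\eta .$$
Both $u_\eta$ and $a_\eta$ are linear in $\eta$ and independent of $r$. We have
$$H_\eta=a_\eta-D''v_\eta,$$
and $a_\eta$ is the constant term of $H_\eta$. Lemma~\ref{bound} gives $\deg f_\eta\le-1$. Hence $u_\eta\in W_{-1}\A^0$, and $a_\eta\in W_{-1}\A^1$ by \eqref{weights}.

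\medskip\noindent\textbf{Claim:} either $D''v_\eta=0$ or $\deg D''v_\eta<\deg a_\eta$.

Suppose not, and let $d=\deg D''v_\eta\ge\deg a_\eta$. Then $\deg H_\eta\le d$, and there is $e\ne0$ such that $D''f_{\eta,e}$ has top weight $j=d-e$. The coefficient of $r^e$ in $H_\eta$ is $-D''f_{\eta,e}$. So \eqref{lead} gives
$$\langle H_\eta,D''f_{\eta,e}\rangle_r=r^{d+j}\big(-\|(D''f_{\eta,e})_j\|_{\lim}^2+o(1)\big)\ne0$$
for large $r$. This contradicts $H_\eta\perp D''\A^0$ and proves the claim.

\medskip
By the claim, $a_\eta=0$ if and only if $H_\eta=0$. So $\eta\mapsto a_\eta$ embeds $U$ in $\A^1$. Choose a basis $\eta_1,\dots,\eta_m$ of $U$ adapted to the filtration induced by $W$. Let $w_i$ be the top weight of $a_{\eta_i}$. The top components of the $a_{\eta_i}$ are then linearly independent. By the claim and \eqref{lead}, the matrix
$$\big(r^{-w_i-w_k}L_r(\eta_i,\eta_k)\big)_{i,k}$$
converges to their Gram matrix, which is positive definite. It therefore suffices to prove
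\begin{equation}\label{goal}
B_r(\eta_i,\eta_k)=o(r^{w_i+w_k}).
\end{equation}

Since $B_r$ is symmetric, we may assume $w_k\le w_i$. Write $\nu=\eta_i$ and $\eta=\eta_k$. By the symmetry of $\beta_r$,
$$B_r(\nu,\eta)=\beta_r(v_\nu,v_\eta)+\beta_r(f_\nu,u_\eta)+\beta_r(v_\eta,u_\nu).$$
The first term is bounded by $\|D''v_\nu\|_r\|D''v_\eta\|_r$, which is $o(r^{w_i+w_k})$ by the claim. For the other two we use $H_\nu,H_\eta\perp D''\A^0$ and Corollary~\ref{functional}(b):
\begin{align*}
\beta_r(f_\nu,u_\eta)&=\langle\nu(\theta),D''u_\eta^\star\rangle_r=\ell_r([\nu(\theta),u_\eta]),\\
\beta_r(v_\eta,u_\nu)&=\langle a_\eta,D''u_\nu^\star\rangle_r=\ell_r([a_\eta,u_\nu]).
\end{align*}
Now $a_\eta^{1,0}=-[\theta,u_\eta]$, so $[\nu(\theta),u_\eta]=-\nu(a_\eta^{1,0})$. Contraction with $\nu$ turns a $(1,0)$-form into a $(0,1)$-form, and hence lowers the weight by one. The bracket with $u_\nu$ lowers it by at least one. So both arguments of $\ell_r$ lie in $W_{w_k-1}\A^1$. By Corollary~\ref{functional}(a), both terms are $O(r^{2w_k-2})$. This proves \eqref{goal}.
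\end{proof}

\begin{corollary}\label{finite}
The set $R$ of $r>0$ for which $Q_r$ is degenerate on $U$ is finite. It is empty if the Higgs bundle is graded.
\end{corollary}
\begin{proof}
Take $\det Q_r$ in a fixed real basis of $U$. It is real analytic on $(0,\infty)$, and positive for large $r$ by Theorem~\ref{estimate}. So its zeros are isolated and bounded above. By Lemma~\ref{puiseux}, applied to each stable summand, it is a non-zero Puiseux series at $0$. So its zeros do not accumulate at $0$.

In the graded case all the $(E,\bar\p,r\theta)$ are isomorphic. By \eqref{scaling}, $Q_r$ is then non-degenerate for all $r$ as soon as it is for one.
\end{proof}

\subsection{Non-nilpotency}\label{secmain}
We return to a smooth projective family $\mathcal X\to S$ of any relative dimension.

\begin{theorem}\label{main}
For every nilpotent polystable Higgs bundle with vanishing Chern classes on $X_0$, there is a finite set $R$, empty in the graded case, for which assertions \emph{(i)--(iii)} of Theorem~\ref{thmA} hold.
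\end{theorem}
\begin{proof}
\textbf{Curves.} Let $R$ be as in Corollary~\ref{finite}. By Lemma~\ref{kernel} we always have $\K\subset\ker d\chi_c\subset\ker dq_c$. If $|c|\notin R$, then the form $Q$ of $(E,\bar\p,c\theta)$ is non-degenerate on $U$ by \eqref{scaling}. Lemma~\ref{kernel} then gives $\ker dq_c=\K$. This proves (i).

Let $v=\p/\p t\notin\K$. Since $\K$ is a complex subspace, (i) shows that the $\mathbb R$-linear map $t\mapsto dq_c(tv)$ is injective. Hence $\|q_c(t)\|\ge\kappa|t|$ for some $\kappa>0$ and all small $t$. This proves (ii).

For (iii), let $[\eta]=\rho_{KS}(v)$ and $r=|c|$. Identify the canonical bundles of the fibers smoothly with that of $X_0$. By \eqref{hess} and \eqref{scaling},
$$F(t):=\tfrac12(q_c(t),\eta)=\bar t\,|c|^2L_r(\eta,\eta)-t\,c^2B_r(\eta,\eta)+O(|t|^2),$$
and $L_r(\eta,\eta)>0$. So $\p_{\bar t}q_c(0)\neq0$, and one of $\operatorname{Re}F$, $\operatorname{Im}F$ is a submersion at $0$. Its zero set is a smooth arc that contains all nearby nilpotent parameters.

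\medskip\noindent\textbf{Higher dimension.} Fix a relative projective embedding, and let $C_0\subset X_0$ be a smooth complete intersection curve. Its equations define a smooth subfamily $\mathcal C\subset\mathcal X$. Harmonic metrics on the fibers are pluriharmonic \cite[\S1]{Sim92}, so they restrict to harmonic metrics on the curves. Thus $\sigma_c|_{\mathcal C}$ is the isomonodromic deformation of the nilpotent polystable Higgs bundle $(E,\bar\p,c\theta)|_{C_0}$.

We check that $\mathcal X$ and $\mathcal C$ have the same space $\K$. Lift $v\in T_0S$ to a smooth $(1,0)$ vector field along $X_0$ that is tangent to $\mathcal C$ along $C_0$. Applying $\bar\p$ gives compatible Kodaira-Spencer forms for the two families. So $\theta_*\rho_{KS}(v)$ restricts to the corresponding class on $C_0$.

It remains to see that restriction is injective on $\mathbb H^1$. By \cite[\S2]{Sim92}, both $\mathbb H^1$ and the first cohomology of the flat bundle $\End E$ are represented isomorphically by the $1$-forms killed by $D'$ and $D''$. These identifications commute with restriction. On the cohomology of the flat bundle, restriction is injective because $\pi_1(C_0)\to\pi_1(X_0)$ is surjective by the Lefschetz theorem.

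Now take for $R$ the set attached to one such curve. The inclusion $\ker dq_c\subset\K$ in (i), assertion (ii), and the statements on discs in (iii) follow by restriction to $\mathcal C$. Conversely, let $v\in\K$. The symmetric differentials $d\chi_c(v)$ restrict to zero on every smooth complete intersection curve. The tangent lines of these curves are dense among all tangent lines of $X_0$, so $d\chi_c(v)=0$.
\end{proof}

\subsection{Exceptional circles}
\begin{theorem}\label{sharp}
Let $X$ have genus at least two and let $n\ge2$. There is a stable nilpotent $\mathrm{SL}(n,\C)$ Higgs bundle on $X$ such that $\theta_*$ is injective and $d\chi(\nu)=0$ for some non-zero $[\nu]\in H^1(X,T_X)$.
\end{theorem}
\begin{proof}
First note that $\theta_*$ is injective whenever $\theta$ is regular nilpotent at every point. Indeed, suppose $\nu(\theta)=\bar\p f$ and $[\theta,f]=0$. Then $f=\sum_{j<n}v_j(\theta^j)$ with unique smooth sections $v_j$ of $T_X^{\otimes j}$, and so $\nu=\bar\p v_1$.

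Let $0\ne[\eta]\in H^1(X,T_X)$, and let
$$0\to K_X^{-1/2}\to E\to K_X^{1/2}\to0$$
be the extension with this class. Let $\theta$ be the composition $E\to K_X^{1/2}=K_X^{-1/2}\otimes K_X\to E\otimes K_X$. It is regular nilpotent everywhere. Its only invariant line subbundle is $K_X^{-1/2}$, so the Higgs bundle is stable.

Let $\Pi_r$ be the $h_r$-orthogonal projector onto $K_X^{-1/2}$, and put $Y_r=\frac12-\Pi_r$. In the orthogonal splitting of $E$, the off-diagonal part of $\bar\p$ is $\eta_r(\theta)$ for a representative $\eta_r$ of $[\eta]$. Since $[\theta,Y_r]=\theta$, we have
$$D''Y_r=\eta_r(\theta)+\theta .$$
Put $a(r):=\|\eta_r(\theta)\|_r^2>0$. The Chern-Weil formula gives
\begin{equation}\label{cw}
a(r)+\|\theta\|_r^2=\pi\deg K_X .
\end{equation}
By \eqref{xi}, the Hodge decomposition of $\eta_r(\theta)$ has $f_{\eta_r}=Y_r-\Xi_r$ and $H_{\eta_r}=D''\Xi_r-\theta$. In particular $f_{\eta_r}$ is Hermitian. Since $L_r$ and $B_r$ depend only on cohomology classes,
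$$B_r(\eta,\eta)=\|D''f_{\eta_r}\|_r^2=a(r)-L_r(\eta,\eta).$$
By the definition of $\Xi_r$ and by \eqref{xi},
$$r\p_r\|\theta\|_r^2=2\langle\theta-D''\Xi_r,\theta\rangle_r=2L_r(\eta,\eta).$$
With \eqref{cw} this gives $2L_r(\eta,\eta)=-ra'(r)$. Therefore
$$Q_r(\eta,\eta)=2L_r(\eta,\eta)-a(r)=-\frac{d}{dr}\big(r\,a(r)\big).$$

The function $ra(r)$ is positive, and by \eqref{cw} it tends to $0$ as $r\to0$. So $Q_r(\eta,\eta)<0$ for some $r$. For large $r$, the form $Q_r$ is positive definite on $U=H^1(X,T_X)$ by Theorem~\ref{estimate}. Hence $Q_{r_0}$ has a non-zero kernel vector $[\nu]$ for some $r_0$. For $(E,\bar\p,r_0\theta)$, Lemma~\ref{kernel} gives $dq(\nu)=0$. Since $\tr\theta_s\equiv0$, this settles $n=2$.

For $n>2$, take the $(n-1)$-st symmetric power. Its Higgs field is regular nilpotent everywhere. Its proper non-zero invariant subbundles are the kernels of the powers of the Higgs field. These have negative degree, so it is stable. Its isomonodromic deformation is the symmetric power of the rank two deformation. So its Hitchin invariants are polynomials without constant term in the rank two invariant $q$, and $d\chi(\nu)=0$.
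\end{proof}

\begin{remark}\label{anderson}
Theorem~\ref{sharp} concerns first derivatives, and it does not disprove the strong form. Suppose that the strong form holds for all nilpotent Higgs bundles of rank two. Let $\iota_s$ be a smooth family of minimal immersions of a closed oriented surface into an oriented hyperbolic $3$-manifold, and let $X_s$ be the induced complex structures. Lift the holonomy to $\mathrm{SL}(2,\C)$. Then $\iota_s$ defines the harmonic metric over $X_s$, and the Higgs field is nilpotent and nowhere zero. So $\theta_*$ is injective at all nilpotent points of Teichm\"uller space near $X_0$.

The nilpotent locus is real analytic. If $X_0$ were not isolated in it, the locus would contain a regular analytic arc close to $X_0$. The complexification of that arc would be a disc violating the strong form. So $X_s$ is constant in Teichm\"uller space for small $s$. By uniqueness of the harmonic metric, the $\iota_s$ are then reparametrizations of $\iota_0$.

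This is the conclusion of Anderson's conjecture. Wolf and Wu \cite{WW} proved it for families whose normal velocity depends only on the principal curvatures. To our knowledge the general case is open.
\end{remark}

\end{document}
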